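# Anisotropic stars in $R^2$ gravity: sharp limits on the radius and redshift for every causal equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far pressure anisotropy can change the radius $r_b$ and the surface redshift $z$ of a static star of mass $M$ in $f(R)=R+\alpha R^2$ gravity. No restriction is placed on the tangential pressure. For every $\alpha>0$ we prove that $1+z\le C[1+(M^2/\alpha)^{1/3}]$ with an absolute constant $C$, whereas general relativity gives no bound at all. In the limit $\alpha/M^2\to0$ we find the exact region of attainable radii and redshifts, and show that it is the same for every causal equation of state. Every radius above $2M$ can be approached. The extreme values are $r_b\simeq2M[1-(\alpha/6M^2)^{1/4}]$ and $1+z\simeq(4\sqrt3\,M^2/\alpha)^{1/3}$.

## I. Introduction

The mass and radius of a neutron star depend on the equation of state (EoS) of its matter, on the isotropy of its pressure, and on the theory of gravity. In $R^2$ gravity the scalar curvature is a massive dynamical field. It extends beyond the surface and contributes to the mass [1,2].

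Folomeev [3] studied these three ingredients together. He integrated the stellar equations for three EoSs, two values of $\alpha$, and the anisotropy laws of Refs. [4,5]. He found that anisotropy can shift the mass-radius curve of a stiff EoS into the observed region, and concluded that in principle any EoS can be accommodated. Recent work on stars in this theory has continued to use particular models [6,7]. This leaves open which stars anisotropy can produce from a given EoS, and which it cannot.

In general relativity (GR) the answer is simple. One may choose the density profile, take the radial pressure from the EoS, and let hydrostatic equilibrium define the tangential pressure. Every $r_b>2M$ is then possible, and the redshift is unbounded; see Refs. [4,8] for ultracompact examples. Bounds of the Buchdahl type [9–11] require a restriction on the tangential pressure.

The Buchdahl-type bounds known for $f(R)$ gravity [12,13] assume an isotropic fluid and a monotonic effective density, and they contain the unknown central curvature. Ultracompact models in $R^2$ gravity were examined in Ref. [14]. In scalar-tensor gravity, fluid stars with $r_b<2M$ were found numerically in Ref. [15]. To our knowledge, none of these works gives a bound for unrestricted anisotropy, or identifies the attainable region.

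Here we prove such a bound for every $\alpha$, and find the attainable region exactly for $\alpha\ll M^2$. Our starting point is the known fact that in $f(R)$ gravity the trace of the extrinsic curvature cannot jump across a thin shell [16]. We make this quantitative: raising the trace requires scalar curvature, and scalar curvature costs mass. The tools are invariant regions in phase space, as in Ref. [11], a Bogomolny-type inequality [17], and the relaxation theorem of control theory [18].

Section II sets up the equations. Section III states the results and proves the bounds. Section IV constructs stars that approach them, and Sec. V summarizes.

## II. Statement of the problem and general equations

We use $G=c=1$ and the signature $(-,+,+,+)$. The stable sign of the coupling is then $\alpha>0$, opposite to the convention of Ref. [3]. With $\Phi=f'(R)=1+2\alpha R$, the field equations are

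$$\Phi G_{\mu\nu}=8\pi T_{\mu\nu}+\nabla_\mu\nabla_\nu\Phi-g_{\mu\nu}\left(\Box\Phi+\tfrac12\alpha R^2\right).\tag{1}$$

We take $T^\mu{}_\nu=\mathrm{diag}(-\varepsilon,p_r,p_t,p_t)$ and

$$ds^2=-N^2dt^2+dl^2+r^2d\Omega^2 .\tag{2}$$

By a *star* we mean a solution with the following properties.

- The center is regular, $N>0$, and $\Phi>0$ (no ghost).
- $N$, $r$ and $\Phi$ are $C^1$ and piecewise $C^2$, so there are no distributional sources.
- The matter satisfies $\varepsilon\ge0$ and $\varepsilon+p_r\ge0$, and it vanishes beyond a sphere of areal radius $r_b$.
- At infinity the metric approaches the Schwarzschild metric of mass $M>0$, with the usual exponential decay of $R$ and its derivative [19].

The subscript $b$ denotes surface values, and $1+z=1/N_b$. Nothing is assumed about $p_t$ or about the monotonicity of $\varepsilon$ and $r$.

Let $d\tau=dl/r$, so that the center is at $\tau=-\infty$, and let a dot denote $d/d\tau$. The Einstein-frame radius and lapse are $\rho=r\sqrt\Phi$ and $\nu=N\sqrt\Phi$. Define

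$$\begin{gathered}
x=\frac{\dot r}{r},\quad y=\frac{\dot\Phi}{\Phi},\quad w=\frac{\dot\rho}{\rho}=x+\frac y2,\quad \gamma=\frac{\dot\nu}{\nu},\quad k=\frac{\dot N}{N}+2x=\gamma+2w-\frac32y,\\
\beta=\frac{\rho^2}{4\alpha},\quad \varphi=1-\frac1\Phi,\quad h=\beta\varphi^2,\quad \Pi=\frac34y^2-\frac h2,\quad (e,q)=\frac{8\pi r^2}{\Phi}(\varepsilon,p_r).
\end{gathered}\tag{3}$$

Thus $k/r$ is the trace of the extrinsic curvature of the surfaces $l=\text{const}$. Also $\dot\beta=2w\beta$ and $\dot\varphi=(1-\varphi)y$. At the center $w=1$, $k=2$ and $h=0$.

The $tt$ and $ll$ components of Eq. (1), and the expression for $R$ in terms of the metric, give

$$2\dot w=1-w^2-\tfrac34y^2-\tfrac12h-e,\tag{4}$$

$$2wk=1+3x^2-\tfrac12h+q\quad\Longleftrightarrow\quad 2w\gamma=1-w^2+\Pi+q,\tag{5}$$

$$\dot k=1-k^2+3xk-3x^2-\beta\varphi .\tag{6}$$

The angular component only determines $p_t$. Eliminating $x^2$ with Eq. (5), we obtain

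$$\begin{aligned}\dot w&=1-2w^2+3wx-wk-\tfrac12h-\tfrac12(e-q),\\ \dot k&=2-k^2+3xk-2wk-\tfrac12h-\beta\varphi+q .\end{aligned}\tag{7}$$

In vacuum, the trace equation $\Box\Phi=(\Phi-1)/6\alpha$ and Eqs. (4)–(6) give

$$(\rho\nu y)^{\cdot}=\tfrac23\rho\nu\beta\varphi(1-\varphi),\qquad(\rho\nu\gamma)^{\cdot}=-\tfrac12\rho\nu h,\qquad(\Pi/\rho^2)^{\cdot}=-\frac{3y^2(\gamma+2w)}{2\rho^2}.\tag{8}$$

We need a few properties common to all stars. For $v=1-w$, Eq. (4) reads

$$\dot v=-v+\tfrac12v^2+\tfrac38y^2+\tfrac14h+\tfrac12e.\tag{9}$$

Hence $v\exp\tau$ is nondecreasing and $v\ge0$. Next, $(w/\nu)^{\cdot}=-[\frac34y^2+\frac12(e+q)]/\nu\le0$, and $w/\nu\to1$ at infinity. Therefore $w>0$, and Eq. (4) shows that $\rho(1-w^2)$ increases to $2M$. Altogether,

$$0<\nu\le w\le1,\qquad\rho(1-w^2)\le2M.\tag{10}$$

Outside the star, integrating Eqs. (8) inward from infinity gives

$$\rho\nu\gamma\ge M,\qquad\Pi\ge0,\qquad\varphi y\le0.\tag{11}$$

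For the last inequality, note that $\Pi\ge0$ prevents $y$ from vanishing unless $\Phi\equiv1$, so $\Phi$ tends to 1 monotonically. This monotonicity is known from Ref. [19]. Finally, in vacuum

$$[\nu(w+2\gamma)]^{\cdot}=-\nu(\tfrac34y^2+h)\le0,\qquad[\rho(\nu w-1)]^{\cdot}=\rho(\nu-w-\tfrac12\nu h)\le0 .$$

The limits at infinity are $1$ and $-2M$. So outside the star

$$1/\nu\le w+2\gamma,\qquad\nu w\ge1-2M/\rho.\tag{12}$$

## III. Analytical results

### A. Formulation

Below, $C$ denotes absolute constants and $a_+=\max(a,0)$.

**Theorem 1.** *For every $\alpha>0$, every star satisfies*

$$k\le\tfrac73+(3\beta)^{1/3}\tag{13}$$

*at every point, and*

$$1+z\le C\left[1+(M^2/\alpha)^{1/3}\right],\qquad r_b\ge M/C.\tag{14}$$

*If $R\ge0$ at the surface, then explicitly $1+z\le\sqrt{\Phi_b}\,\big[\frac{14}{3}+(6\Phi_br_b^2/\alpha)^{1/3}\big]$.*

To state the sharp result, we measure the redshift and the depth below the Schwarzschild radius by

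$$X=\frac{\alpha(1+z)^3}{8M^2},\qquad Y=\sqrt{\frac{6M^2}{\alpha}}\left(1-\frac{r_b}{2M}\right)_+^2,\tag{15}$$

and we set

$$F(X,Y)=2X^2+6XY+3Y^2+2\sqrt{X(X+2Y)^3}.\tag{16}$$

We call an EoS $\varepsilon=\mathcal E(p_r)$ *causal* if $\mathcal E(p)\ge p$ for all $p\ge0$, as follows from a subluminal sound speed. We also require $\mathcal E$ to be continuous, and Lipschitz in $\ln p$ on bounded ranges of $p$. This covers piecewise polytropes with a causal continuation, and self-bound linear EoSs.

**Theorem 2.** *Consider sequences of stars with $\alpha/M^2\to0$.*

*(a) If $0\le p_r\le\varepsilon$, then $\limsup F(X,Y)\le3$.*

*(b) For every causal EoS, every point with $X,Y\ge0$ and $F(X,Y)\le3$ is the limit of such a sequence with that EoS.*

*(c) For every causal EoS, every value of $2M/r_b$ in $(0,1)$ is the limit of such a sequence with that EoS.*

*In (b) and (c) the masses can be made to converge to any prescribed positive value.*

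The function $F$ increases in both arguments, with $F(X,0)=4X^2$ and $F(0,Y)=3Y^2$. Hence

$$1+z\le\left(\frac{4\sqrt3\,M^2}{\alpha}\right)^{1/3}[1+o(1)],\qquad\frac{r_b}{2M}\ge1-\left(\frac{\alpha}{6M^2}\right)^{1/4}[1+o(1)],\tag{17}$$

and neither constant can be improved for any causal EoS.

### B. Bounds for arbitrary coupling

We first prove Eq. (13). Put $a=k-\frac73$ and $b=\frac k2-x=v+\frac a2+\frac16+\frac y2$. Equation (6) reads $\dot k=1-\frac14k^2-3b^2-\beta\varphi$. Since $3b^2\ge3ab-\frac34a^2$,

$$\dot k\le-a^2-\tfrac53a-\tfrac{13}{36}-3av-\tfrac32ay-\beta\varphi .$$

Equation (9) gives

$$(3\beta v)^{\cdot}\ge3\beta v\left(1-\tfrac32v\right)+\tfrac98\beta y^2+\tfrac34\beta^2\varphi^2 .$$

At a point where $a^3=3\beta v>0$, these combine to

$$\frac{(a^3-3\beta v)^{\cdot}}{3a^2}\le-\frac{13}{36}-2aw-\left(a+\frac{\beta\varphi}{2a}\right)^2-\frac{a}{8v}(y+6v)^2<0 .$$

The function $a^3-3\beta v$ is negative near the center, so its first zero cannot be such a point. It cannot be a point with $a=v=0$ either. In that case $v$ and $h$ would vanish on the whole inner region, and $\dot k\le1-k^2/4$ would give $k\le2$. Thus $a^3<3\beta v$ everywhere, which proves Eq. (13).

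Next we estimate the cost of scalar curvature. Let $S=\ln\Phi-\varphi$, so that $\dot S=\varphi y$ and $S=\frac12\varphi^2+O(\varphi^3)$. On any interval where $h\ge H>2$, Eq. (9) gives

$$\dot v\ge\tfrac38y^2+\tfrac14\left(1-\tfrac2H\right)h\ge c_H\sqrt h\,|y|=c_H\sqrt\beta\,|\dot S|,\qquad c_H=\sqrt{\tfrac38\left(1-\tfrac2H\right)}.\tag{18}$$

Also $\dot v\ge(H-2)/4$. Since $0\le v<1$, the interval has length at most $4/(H-2)$.

Suppose $h_b>4$, and follow the exterior until $h=4$. This takes a $\tau$-interval of length at most 2, on which $\beta\le C\beta_b$. Let $h_*$ be the maximum of $h$ there. From

$$\dot h\ge-2\sqrt h\,|y|\,(\sqrt\beta+\sqrt h)$$

and Eq. (18) we get $h_*-4\le C(\sqrt{\beta_b}+\sqrt{h_*})$. In all cases, therefore, $h_b\le C(1+\sqrt{\beta_b})$. Equations (5) and (13) now give

$$|\varphi_b|\le C\beta_b^{-1/4}\ \ (\beta_b\ge1),\qquad|y_b|\le C(1+\beta_b^{1/4}),\qquad\gamma_b\le C(1+\beta_b^{1/3}).\tag{19}$$

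Outside the star $\rho\nu|y|$ is nonincreasing, and $(\ln\rho\nu)^{\cdot}=(1+w^2+\Pi)/2w\ge1$. Integrating $|y|$ gives $|\ln\Phi_b|\le|y_b|$. Use this for bounded $\beta_b$, and the first estimate in Eq. (19) for large $\beta_b$. The result is $C^{-1}\le\Phi_b\le C$.

We now relate $\rho_b$ to $M$ for large $\beta_b$. Put $\delta=\beta_b^{-2/5}$. Since $\Pi\ge0$, the quantity $|\ln\Phi|$ decays outside the star at a rate of at least $\frac12\sqrt{\beta_b}$. It is therefore below $\exp(-\frac12\beta_b^{1/10})$ at $\tau_b+\delta$. By the mean value theorem there is a point $\tau_3\in[\tau_b+\delta,\tau_b+2\delta]$ where $\Pi\le y^2\le1/\beta_b$. Equations (5), (10) and (11) give

$$\rho(1-w^2)\le2M\le2\rho w\gamma=\rho(1-w^2+\Pi).$$

Evaluating at $\tau_3$, we find

$$2M/\rho_b=1-w_3^2+O(\delta),\qquad w_3^2+2w_3\gamma_3=1+O(1/\beta_b).\tag{20}$$

Theorem 1 follows from these estimates.

- We have $M\le C\rho_b\le Cr_b$, by Eq. (20) for large $\beta_b$ and by $M\le\rho_b\gamma_b$ for bounded $\beta_b$.
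- If $\rho_b\le4M$, Eqs. (12) and (19) bound $1+z=\sqrt{\Phi_b}/\nu_b$ as claimed. If $\rho_b>4M$, Eq. (12) gives $\nu_b\ge\frac12$.
- If $R_b\ge0$, then $y_b\le0$, so $w+2\gamma\le2k$ at the surface. Equations (12) and (13) give the explicit bound. ∎

### C. The sharp bound at small coupling

We prove Theorem 2(a). Since $M\le C\rho_b$, we have $\beta_b\to\infty$, and hence $\Phi_b\to1$.

With $s=\sqrt{1+2Y/X}$, direct differentiation gives $F_X=X(1+s)^3$ and $F_Y=3X(1+s)^2$. Consequently, for $\kappa>0$,

$$\frac{d}{d\tau}F(\kappa^3,w)=F_Y\,(\Lambda\dot\kappa+\dot w),\qquad\Lambda=\kappa^2+\sqrt{\kappa^4+2w\kappa},\qquad\tfrac12\Lambda^2=\Lambda\kappa^2+w\kappa.\tag{21}$$

Fix $\theta,\eta\in(0,1)$, and put $\ell=\theta\beta_b^{-1/3}$, $\kappa=\ell k$ and $\psi=\sqrt{\ell h}$. Inside the star $\beta\le\beta_b$, and $\kappa\le2$ by Eq. (13).

Consider points where $\kappa\ge\eta$. Since $q\ge0$, Eq. (5) gives $|x|\le\sqrt k+\sqrt h$, so $\ell|x|=O(\sqrt\ell)(1+\psi)$. Use Eq. (6) for $\dot k$, and Eq. (7) with $e\ge q$ for $\dot w$:

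$$\begin{aligned}\ell(\Lambda\dot\kappa+\dot w)&\le-\Lambda\kappa^2-w\kappa+\theta^{3/2}\Lambda\psi-\tfrac12\psi^2+O(\sqrt\ell)(1+\psi)\\&\le-\tfrac12(1-\theta^3)\Lambda^2+O(\sqrt\ell).\end{aligned}$$

The last expression is negative for large $\beta_b$, because $\Lambda\ge2\eta^2$. Thus $F(\kappa_+^3,w)$ decreases wherever $\kappa\ge\eta$, and it never exceeds $F(\eta^3,1)$. Letting $\eta\to0$ and $\theta\to1$, we obtain

$$F\left(k_+^3/\beta_b,\;w\right)\le3+o(1)\quad\text{uniformly for }\tau\le\tau_b.\tag{22}$$

Pass to a subsequence along which $X$ and $Y$ converge in $[0,\infty]$. We may assume that the limits are not both zero. Then either $z\to\infty$ or $r_b<2M$. In both cases $\rho_b\le2M[1+o(1)]$, where we use Eq. (12) in the first case. Equation (20) gives $\rho_b\ge2M[1-O(\delta)]$, so $\alpha\beta_b/M^2\to1$. From Eqs. (12) and (19), and from $r_b=\rho_b\sqrt{1-\varphi_b}$,

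$$X\le(k_b)_+^3/\beta_b+o(1),\qquad Y\le\sqrt{3\beta_b/8}\;(\varphi_b)_+^2+o(1).\tag{23}$$

If $Y\to0$, the claim follows from Eq. (22) at the surface.

Otherwise $\varphi_b>0$, and $h_b$ is of order $\sqrt{\beta_b}$. Take $H=\beta_b^{1/4}$, and let $\tau_1<\tau_b<\tau_2$ be the nearest points where $h=H$. Then $\tau_2-\tau_1\to0$, and $S=o(\beta_b^{-1/2})$ at both ends. Applying Eq. (18) on both sides of the surface gives

$$w(\tau_1)\ge2\sqrt{3\beta_b/8}\;S_b-o(1)\ge Y-o(1).$$

On $[\tau_1,\tau_b]$ we have $\varphi>0$, so $\dot k\le1$ and $k(\tau_1)\ge k_b-o(1)$. Equation (22) at $\tau_1$ now yields $F(X,Y)\le3+o(1)$. ∎

## IV. Limiting configurations

### A. Description of the model

Fix a causal EoS. We build stars from a vacuum core, a stack of thin layers of matter, and a vacuum exterior.

**Exact solutions.** Regard $(\beta,\varphi,w,k)$ as the state, and write

$$x=ux_0,\qquad3x_0^2=2wk-1+\tfrac12h,\qquad|u|\le1.\tag{24}$$

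Then Eq. (5) gives $q=3x_0^2(1-u^2)\ge0$. Where $|u|<1$ we take $e$ from the EoS, and where $|u|=1$ we set $e=0$.

As long as $x_0>0$, any continuous piecewise linear $u(\tau)$ defines through Eq. (7) an exact solution with the required regularity. Our Lipschitz assumption on $\mathcal E$ ensures uniqueness and continuous dependence on the initial state. The pressure $p_t$ is defined by the angular equation. On intervals with $|u|=1$ it vanishes, by the conservation law and $x\neq0$, so these intervals are vacuum.

Call Eq. (7) with $e=q=0$ and an arbitrary $x$ satisfying $|x|<x_0$ the *relaxed system*. It is affine in $u$. The relaxation theorem [18] states that, for a smooth system affine in a control $u\in[-1,1]$, each trajectory on a compact interval is a uniform limit of trajectories with $u=\pm1$ and finitely many switches.

Replace each switch by a short linear ramp. The terms $e$ and $q$ are bounded on the ramps, so by Gronwall's inequality their effect tends to zero with the total ramp length. Hence every relaxed trajectory is a uniform limit of exact solutions with the prescribed EoS. The initial and final values of $u$ may be chosen freely.

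**The core.** Take the regular vacuum solution with central value $\Phi_c<1$, and follow it while $h\le\eta$, with $\eta$ small.

By Eq. (8), $y<0$, so $|\varphi|$ and $h$ increase. The quantity $\Pi/\rho^2$ starts negative. It decreases, because $2w(\gamma+2w)=1+3w^2+\Pi>0$. Thus $\frac34y^2<\frac12h$, and Eq. (9) gives $\dot v\le\frac12(h-v)$, so $v\le\eta$.

The solution therefore reaches $h=\eta$ at some point $\tau_0$. There

$$w=1-O(\eta),\qquad k=2+O(\sqrt\eta),\qquad x_0=x>w,\qquad\varphi_0=-\sqrt{\eta/\beta_0}.$$

By continuous dependence on $\Phi_c$, we have $\beta_0\to\infty$ as $\Phi_c\to1$. Put $\ell=\beta_0^{-1/3}$, and choose a sequence of cores with $\eta\to0$ and $\eta/\ell\to\infty$. All limits below refer to this sequence.

**The stack.** Let $\xi=(\tau-\tau_0)/\ell\in[0,T]$. Prescribe $\varphi=\varphi_0-\ell\psi(\xi)$, where $\psi$ is a fixed smooth function vanishing near $\xi=0$. Then $y=-\psi'/(1-\varphi)$ and $x=w-y/2$ are bounded. For $\kappa=\ell k$, the relaxed solutions converge uniformly to the solution of

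$$\kappa'=\psi-\kappa^2,\qquad w'=-w\kappa-\tfrac12\psi^2,\qquad\kappa(0)=0,\quad w(0)=1.\tag{25}$$

Assume that $w(T)=w_1>0$ in this limit. We must check that $|x|<x_0$. This holds whenever $k\ge K$, for a constant $K$ depending only on $\psi$.

On the initial interval where $\psi=0$, we have $x=w$. While $k\le K$, Eq. (7) gives $\dot k\ge\frac12\beta|\varphi|-O(1)\to\infty$, and $\dot w$ is bounded. So $x_0^2-w^2$, which is positive at $\tau_0$, increases. Moreover, $k$ reaches $K$ within a $\tau$-interval of length $O\big((\eta\beta_0)^{-1/2}\big)=o(\ell)$. The same estimate of $\dot k$ prevents $k$ from falling below $K$ as long as $\psi\ge0$.

**Thin vacuum layers.** Put $\delta=\beta_0^{-2/5}$ and $\sigma=\sqrt{3\beta_0/8}\;S$. Consider a vacuum interval of length $O(\delta)$ following the stack, on which $\Pi\ge0$. Suppose that initially $\gamma=O(1/\ell)$. On this interval $\gamma$ decreases, and

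$$0\le\tfrac34y^2+\tfrac12h-\sqrt{3h/2}\,|y|\le\Pi\le2\gamma .$$

Since $\delta/\ell\to0$, Eq. (4) and the equation $\dot\gamma=-\gamma(w+\gamma)-\frac12h$ give

$$\Delta w=-\int|\dot\sigma|\,d\tau+o(1),\qquad\Delta\gamma=O\big(\delta(1+\gamma)^2+|\Delta w|\big).\tag{26}$$

If $\Pi$ is bounded below by a positive constant $c$, then $y^2\ge\frac43(c+\frac12\beta\varphi^2)$. In that case $\varphi$ crosses any part of the range $|\varphi|\le\frac12$ within an interval of length $O(\beta_0^{-1/2}\ln\beta_0)=o(\delta)$.

**The exterior.** We end the matter with a short layer in which $u$ passes through $0$ to $+1$. Its length is chosen so that the state changes negligibly.

Suppose the resulting vacuum data have $\varphi>0$ and $y<0$, and depend continuously on a parameter ranging over an interval. Distinguish two outcomes.

- **(U)** $\varphi$ reaches zero while $\Pi>0$.
- **(O)** $\Pi\le0$ occurs while $\varphi>0$, possibly at the start.

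Both crossings are transversal, the second by Eq. (8). The corresponding sets of parameters are therefore open and disjoint. The functions $\varphi$ and $\Pi$ cannot first vanish together, since $\varphi=y=0$ is invariant. Before either outcome occurs, $\gamma$ decreases and $w\ge1/(1+2\gamma)$, so the solution stays regular. Hence, if both outcomes occur, some parameter value gives $\varphi>0$ and $\Pi>0$ for all later $\tau$.

That solution is asymptotically flat. Indeed, $\rho\to\infty$, and $\Pi>0$ makes $\varphi$ decay exponentially in $\rho$. Since $\rho\nu\gamma$ is bounded, $\nu$ has a finite limit, which we normalize to 1. The monotone quantity $\rho\nu y$ must tend to zero, since otherwise $\varphi$ would decay no faster than $1/\rho$. By Eq. (8), $y$ then decays exponentially too. Equations (4) and (5) give the Schwarzschild metric up to exponentially small terms. We thus obtain a star, and Eq. (20) applies to it.

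### B. Results of the construction

**Proof of Theorem 2(b).** By Eq. (21), the choice $\psi=\Lambda$ in Eq. (25) conserves $F(\kappa^3,w)$ and gives $\kappa'=\sqrt{\kappa^4+2w\kappa}$. The solution leaving $(0,w_0)$ therefore traces the curve $F=3w_0^2$.

A short, tall positive pulse of $\psi$ lowers $w$ from 1 to any $w_0\in(0,1)$, with an arbitrarily small change of $\kappa$. End points depend continuously on $\psi\in L^2$. So smooth functions $\psi\ge0$ with compact support in $(0,T)$ give end points $(\kappa_1^3,w_1)$ that are dense in the region $F\le3$. By a diagonal argument, it suffices to treat one such point with $\kappa_1,w_1>0$.

Approximate the relaxed trajectory by an exact solution ending with $u=-1$, and continue it in vacuum. Initially

$$y>0,\qquad\sigma=o(1),\qquad w=w_1+o(1),\qquad\ell\gamma=\kappa_1+o(1).$$

While $w$ stays away from zero, $\Pi=2w\gamma-1+w^2$ is large. By Eq. (26), $\varphi$ becomes positive and $\sigma$ rises through all values up to $\frac34w_1$ within an interval of length $o(\delta)$. During this rise $w=w_1-\sigma+o(1)$, and $\ell\gamma$ changes by $o(1)$.

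Insert the last layer where $\sigma=\sigma_b\in[\frac14w_1,\frac34w_1]$, and use $\sigma_b$ as the parameter. On both sides of this layer $|y|=O(\beta_0^{1/4})=o(1/\ell)$. So afterwards $y<0$ and still $\ell\gamma=\kappa_1+o(1)$.

As $\sigma$ falls back toward zero, Eq. (26) drives $w$ toward $w_1-2\sigma_b+o(1)$. There are two cases.

- If $w_1-2\sigma_b$ is bounded below by a positive constant, $\Pi$ stays large and (U) occurs.
- If $w_1-2\sigma_b$ is bounded above by a negative constant, (O) occurs. Otherwise $\sigma$ would fall to $o(1)$ within an interval of length $\delta$, and $w$ would become negative.

Hence there is a star with $\sigma_b=\frac12w_1+o(1)$.

For this star, Eqs. (20) and (26) give $1/w_3=(2\kappa_1+o(1))/\ell$ and $2M/\rho_b=1+O(\delta)$. Since $\nu$ increases outside the star, Eqs. (10) and (12) give

$$1/w_3\le1/\nu_b\le w_b+2\gamma_b .$$

Therefore $\ell(1+z)\to2\kappa_1$, which means $X\to\kappa_1^3$. Also $1-r_b/2M=\frac12\varphi_b+O(\delta)$, so $Y=2\sigma_b+o(1)\to w_1$. ∎

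**Proof of Theorem 2(c).** Take for $\psi$ a short positive pulse followed by a negative one. Arrange that $\kappa>0$ from the start of the first pulse until $\xi=T$, with $\kappa(T)=0$ and $\psi(T)<0$. Tall, narrow pulses give values $w_1=w(T)$ that are dense in $(0,1)$.

The relaxed solution obeys $|x|<x_0$ until $k$ falls back to $K$. This happens at $\xi=T+o(1)$, and we extend $\psi$ slightly beyond $T$ to allow for it. Near that point $\varphi>0$, $h$ is of order $1/\ell$, and $\sigma=o(1)$.

Approximate this trajectory by an exact solution, and use the position of the last layer as the parameter. Just after that layer, $y=2(w-x_0)<0$ and $\gamma=k+w-3x_0$. Here $x_0$ is of order $\ell^{-1/2}$, while $k$ falls from order $1/\ell$ to $K$. So $\gamma$ passes from large positive to large negative values as the parameter varies.

Put $\gamma_1=(1-w_1^2)/2w_1$, and choose a parameter interval on which $\gamma$ runs from $2\gamma_1$ to $\frac12\gamma_1$. By Eq. (26), $w$ and $\gamma$ change only by $o(1)$ in the thin vacuum layer that follows. At the first endpoint $\Pi=1-w_1^2+o(1)$, so (U) occurs. At the second endpoint $\Pi<0$, so (O) occurs.

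Hence there is a star in between, and it has $w_3=w_1+o(1)$. Equation (20) gives $2M/r_b\to1-w_1^2$. A diagonal argument covers the remaining values.

In both constructions $\alpha$ can be chosen freely for each member of the sequence, and $M^2/(\alpha\beta_0)$ has a positive limit. So $\alpha$ can be chosen to make $M$ tend to any prescribed value. ∎

## V. Conclusion

We have replaced the model-by-model study of anisotropic stars in $R^2$ gravity by statements that hold for all anisotropy laws and all causal EoSs.

- **The redshift is bounded for every $\alpha>0$.** The stars of arbitrarily large redshift that anisotropy permits in GR do not exist in this theory. The bound applies in particular to both laws used in Ref. [3], for all values of their parameters.
- **At small coupling, the attainable masses and radii do not depend on the EoS.** Every compactness allowed in GR can be approached with every causal EoS. In this limit, and with unrestricted anisotropy, this proves the conclusion that Ref. [3] drew from three examples.
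- **The Schwarzschild radius can be crossed.** The largest possible depth is $2M(\alpha/6M^2)^{1/4}$ to leading order.
- **Depth and redshift compete.** Their exact trade-off is $F(X,Y)\le3$.

As an illustration, take $M=1.55M_\odot$ and the laboratory limit $\alpha\approx10^{-10}\,\mathrm{m}^2$ [20]. The leading terms of Eq. (17) give a largest redshift of about $7\times10^5$ and a largest depth of about 20 cm.

These results have limits. Theorem 2 is asymptotic, so for the kilometer-scale values of $\sqrt\alpha$ used in Ref. [3] only Theorem 1 applies. We have not computed the constant $C$ in Eq. (14). The stars of Sec. IV serve to prove optimality and are not realistic neutron stars. They are hollow and layered, their areal radius is not monotonic, and the curvature field carries nearly all of their mass. Their tangential stresses are not subject to any energy condition, and we make no claim about their stability. Restricting $p_t$ can only shrink the attainable region, so the bounds remain valid for more realistic matter.

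## References

1. S. S. Yazadjiev, D. D. Doneva, K. D. Kokkotas, and K. V. Staykov, JCAP 06 (2014) 003.
2. A. V. Astashenok, S. D. Odintsov, and Á. de la Cruz-Dombriz, Class. Quantum Grav. **34**, 205008 (2017).
3. V. Folomeev, *Anisotropic neutron stars in $R^2$ gravity*, Phys. Rev. D **97**, 124009 (2018).
4. R. L. Bowers and E. P. T. Liang, Astrophys. J. **188**, 657 (1974).
5. D. Horvat, S. Ilijić, and A. Marunović, Class. Quantum Grav. **28**, 025009 (2011).
6. F. Nazeer and T. Feroze, arXiv:2610.39916.
7. Y. Kumaran and I. Lopes, arXiv:2611.19510.
8. G. Raposo, P. Pani, M. Bezares, C. Palenzuela, and V. Cardoso, Phys. Rev. D **99**, 104072 (2019).
9. H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).
10. H. Andréasson, J. Differential Equations **245**, 2243 (2008).
11. P. Karageorgis and J. G. Stalker, Class. Quantum Grav. **25**, 195021 (2008).
12. R. Goswami, S. D. Maharaj, and A. M. Nzioki, arXiv:1506.04043.
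13. R. Carpio Fernández and Á. de la Cruz-Dombriz, arXiv:2501.07933.
14. H. M. García and M. Salgado, arXiv:2602.16916.
15. T. Tsuchida, G. Kawamura, and K. Watanabe, arXiv:gr-qc/9802049.
16. N. Deruelle, M. Sasaki, and Y. Sendouda, arXiv:0711.1150; J. M. M. Senovilla, arXiv:1303.1408.
17. E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).
18. J.-P. Aubin and A. Cellina, *Differential Inclusions* (Springer, Berlin, 1984), Chap. 2.
19. V. I. Zhdanov, O. S. Stashko, and Yu. V. Shtanov, arXiv:2403.16741.
20. J. Näf and P. Jetzer, Phys. Rev. D **81**, 104003 (2010).
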